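\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal Purcell Protection for Fast Multiplexed Qubit Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filters let a superconducting qubit be measured at a high rate $\kappa_r$ while keeping a long radiative lifetime $T_1$. We derive an upper limit on $\kappa_rT_1$ across a band of qubit frequencies that holds for every passive linear readout network with a given number of modes, and we construct networks that reach it to leading order, including the constant. With the two modes, speed and coupling of the original bandpass readout, the calculated product over a 1\,GHz band rises from $3\times10^3$ to $3.9\times10^8$. This is within 2\% of the limit and more than 18 times the most that a resonator--filter pair with one notch can give. The protection persists when any number of qubits share a line.
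\end{abstract}

\maketitle

Error correction with superconducting circuits spends much of each cycle on measurement. Shortening that step calls for a readout circuit that responds quickly and is strongly coupled to its output line. The same circuit must keep the qubit from radiating. Because qubits are tuned, Stark shifted and imperfectly fabricated, it must do so over a whole band of frequencies.

The radiative decay is the Purcell effect, and it can be reduced by filtering~\cite{Reed}. Jeffrey \emph{et al.}~\cite{Jeffrey} measured four qubits through a shared bandpass filter and expressed the tradeoff as a limit on the product of the resonator leakage rate and the qubit lifetime. In the rotating wave approximation~\cite{Sete} their formula is
\begin{equation}
\kappa_rT_1\le\left(\frac{\Delta}{g}\right)^2\left(\frac{2\Delta}{\kappa_F}\right)^2, \label{eq:old}
\end{equation}
where $\Delta$ is the qubit--resonator detuning, $g$ the coupling, and $\kappa_F\ll\Delta$ the filter linewidth.

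Many circuits have since gone beyond Eq.~(\ref{eq:old}). They include dedicated filters~\cite{Heinsoo}, multipole and edge-pass filters~\cite{Yan,Park,Liao}, and notches made by interference~\cite{Bronn,Sunada,Yen}. A resonator--filter pair with one notch has given 56\,ns multiplexed readout~\cite{Spring25}, and a dedicated filter has given a complete measurement, including ring-down, in 97\,ns~\cite{Spring26}. Shared filters have been designed for wide stop bands~\cite{Escribano}, and one with two notches holds the Purcell limit above 1\,ms over 1.2\,GHz~\cite{Zhao}. Each of these works treats a particular circuit. To our knowledge the best value of $\kappa_rT_1$ over all circuits of a given size has not been determined.

Classical network theory settles two extreme cases. The Bode--Fano integral~\cite{Bode,Fano} is sharp only when the number of elements is unlimited. Cohn's equal-element filter~\cite{Cohn} minimizes midband loss, and with it delay, for a given far-off rejection, but has no notches. A related finite-order problem for quantum memories was recently treated numerically, with global optimality left open~\cite{Churilov}.

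In this Letter we find the limit on $\kappa_rT_1$ for any finite number of modes, allowing arbitrary couplings, notches, ports and losses, and we give a circuit that reaches it. The results are analytic. They use the rotating wave approximation and the golden rule, to leading order in $g/\Delta$, as does Eq.~(\ref{eq:old}). We report no experiment or simulation.

Consider a qubit coupled to a passive linear network with $M$ modes, counting the measurement resonator. Let the complex mode frequencies be $\omega_k-i\gamma_k$, and let $\Gamma(\omega)$ be the rate at which the qubit would decay if its frequency were $\omega$. The probe is at $\omega_r$. The qubit may lie anywhere in the band $0<\Delta_1\le\omega_r-\omega\le\Delta_2$, of width $W=\Delta_2-\Delta_1$, and $T_1$ denotes the \emph{smallest} value of $1/\Gamma$ in that band.

To compare different circuits we need definitions of speed and coupling that do not single out one mode. We set
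\begin{equation}
\frac{2}{\kappa_r}\equiv t\equiv\sum_{k=1}^M\frac{\gamma_k}{(\omega_r-\omega_k)^2+\gamma_k^2},\qquad
\frac{4g^2}{\kappa_r}\equiv\Gamma(\omega_r). \label{eq:defs}
\end{equation}
In a lossless reciprocal circuit measured in reflection, $t$ is the mean ring-up time of the field at the qubit and $2t$ is the group delay of the probe. The rate $\Gamma(\omega_r)$ fixes the signal obtained from a given field at the qubit (see Supplementary information). Circuits with equal $\kappa_r$ and $g$ therefore have equal delay and equal signal. For a bare resonator, and for the resonant bandpass circuit of Ref.~\cite{Jeffrey}, these are exactly the usual $\kappa_r$ and $g$.

Suppose first that the probe is on resonance, meaning at the maximum of $\Gamma$. Our main result is that every network obeys
\begin{equation}
\kappa_rT_1\le\left(\frac{\kappa_r}{8g}\right)^2(\Lambda+5)^{2M},\qquad
\Lambda=\frac{16\,\Delta_1\Delta_2}{M\kappa_rW}, \label{eq:upper}
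\end{equation}
and that whenever $\Lambda\ge8$ an explicit lossless, reciprocal, one-port network has
\begin{equation}
\kappa_rT_1\ge\left(\frac{\kappa_r}{8g}\right)^2(\Lambda-4)^{2M}. \label{eq:lower}
\end{equation}
In practice $\Lambda$ is several hundred or more, so the two bounds nearly coincide.

Other probe frequencies are also covered. If $\Gamma(\omega)\le K\Gamma(\omega_r)$ for all $\omega$, Eq.~(\ref{eq:upper}) holds with $\Lambda$ multiplied by $\sqrt K$ and the right side multiplied by $(1+\sqrt{1-1/K})^2$. For even $M$, Eq.~(\ref{eq:lower}) holds with the same changes. We take $K=1$ in the rest of the Letter.

The optimal response has $M$ notches, at detunings $1/x_k$ below the probe, where
\begin{equation}
x_k=\frac{\Delta_1+\Delta_2}{2\Delta_1\Delta_2}+\frac{W}{2\Delta_1\Delta_2}\cos\frac{(2k-1)\pi}{2M}. \label{eq:nodes}
\end{equation}
It is built from $M$ sections, one for each notch, that contribute equally to the delay. Equal sections are Cohn's idea~\cite{Cohn}, and equal-ripple stop bands are classical~\cite{Cauer}. The new step is to combine them in the variable $1/\Delta$ and to prove that no network does better at leading order. The proof factors an arbitrary $\Gamma$ into sections in the manner of Darlington and Potapov~\cite{Darlington,Potapov}, and bounds the attenuation of each section by its share of the delay.

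For $M=2$ the circuit is simple. The measurement resonator couples with strength $J$ to a filter of the same frequency and linewidth $\kappa_F$. The qubit has two additional weak couplings: $g_F$ to the filter, and $\eta$ to the line, normalized so that it alone would give a decay rate $\eta^2$. To leading order in $\kappa_r/\Delta_1$,
\begin{equation}
\begin{aligned}
\kappa_F&=2\kappa_r, & g_F&=gJ(x_1+x_2),\\
J&=\kappa_r/\sqrt2, & \eta&=\sqrt{\kappa_F}\,gJx_1x_2 .
\end{aligned} \label{eq:circuit}
\end{equation}
Both normal modes then lose energy at the rate $\kappa_r$, so the protection brings no slow ring-down.

\begin{table}
\begin{tabular}{lcc}
\hline\hline
$\kappa_r^{-1}$ & 19\,ns & 5\,ns\\
$g/2\pi$ & 100\,MHz & 200\,MHz\\
\hline
No filter & $64$ & $16$\\
Bandpass, $Q_F=30$ & $3.2\times10^3$ & $8.1\times10^2$\\
Same modes, two notches & $\le2.2\times10^6$ & $\le5.5\times10^5$\\
Any pair, no notch & $\le6.0\times10^5$ & $\le1.1\times10^4$\\
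Any pair, one notch & $\le2.1\times10^7$ & $\le3.8\times10^5$\\
\textbf{This design} & $\ge3.9\times10^8$ & $\ge6.7\times10^6$\\
Any pair, Eq.~(\ref{eq:upper}) & $\le4.0\times10^8$ & $\le7.2\times10^6$\\
\hline\hline
\end{tabular}
\caption{Calculated worst-case $\kappa_rT_1$ for a qubit between 5 and 6\,GHz and a probe at 6.8\,GHz. All rows but the first have $M=2$. An entry marked $\le$ is a proved ceiling for that whole class of circuits, with $K=1$ for the rows labeled ``any pair.''}
\label{tab}
\end{table}

Table~\ref{tab} compares this design with the other two-mode architectures. The first column uses $\kappa_r$ and $g$ of the fastest qubit in Ref.~\cite{Jeffrey}, which quoted $\kappa_rT_1\sim6700$. The gain over the bandpass circuit is about $10^5$, with no additional mode in the qubit's readout path. The second column has about the speed of Ref.~\cite{Spring26}. The pair without a notch is the architecture of Ref.~\cite{Heinsoo}, and the pair with one notch is that of Ref.~\cite{Spring25}. Our design exceeds their ceilings by factors of more than 600 and 18 in both columns. It also exceeds the ceiling for a broad filter with two freely placed notches by a factor of at least 12.

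For the second column, Eq.~(\ref{eq:circuit}) gives $\kappa_F/2\pi=64$\,MHz, $J/2\pi=23$\,MHz, $g_F/2\pi=8$\,MHz and $\eta^{-2}=0.22$\,ms. The notches fall at 5.93 and 5.28\,GHz. The radiative $T_1$ exceeds 33\,ms over the full band, compared with $4\,\mu$s for the bandpass circuit. The values of $\kappa_F$ and $J$ are close to ones already built~\cite{Spring26}, so the main change is the pair of weak couplings.

Filters with more modes, such as those of Refs.~\cite{Yan,Park,Liao,Escribano,Zhao}, should be compared with Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) at their own $M$ and $K$. At leading order our design exceeds the best notch-free filter of the same size by the factor $\frac14(4\Delta_2/W)^{2M}$.

The design also multiplexes. When any number of these networks are attached to one point of a line, the notches do not move, and each decay rate rises by no more than a factor that is independent of the number of channels. For $M=2$ that factor is about $1+(\kappa_r/\Delta_1)^2$, which is below 1.002 in Table~\ref{tab}. As in Refs.~\cite{Heinsoo,Spring25}, each qubit needs its own filter mode.

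These lifetimes describe radiation into the line. Internal resonator loss adds a rate of about $(g/\Delta)^2\omega_r/Q_i$, which no output filter removes. For $Q_i=10^6$ it limits the second column to 0.4\,ms at the band edge, so part of the gain is best spent on speed or bandwidth. The weak couplings must also be controlled, although errors of 5\,MHz in the notch frequencies cost less than 15\% in $T_1$. Counter-rotating terms and higher harmonics will shift the element values of a physical layout. We do not address transitions induced by the probe.

In conclusion, we have replaced the bandpass formula for $\kappa_rT_1$ by a limit valid for all passive linear networks and shown how to reach it. At fixed $g$ the best lifetime grows as $\kappa_r^{-(2M-1)}$. Two modes are enough to hold the radiative limit above 30\,ms over a gigahertz with a 5\,ns ring-down time.

\clearpage
\onecolumngrid
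\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\large\bf Supplementary information for Optimal Purcell Protection for Fast Multiplexed Qubit Measurement}
\end{center}

\begin{quote}
We define the network model, prove the upper limit, and construct the networks that approach it. We then derive the entries of Table~\ref{tab} and treat many qubits on one line.
\end{quote}

\section{Limit on the Response--Lifetime Product}

\subsection{Model}

The mode amplitudes form a vector $a$ with a Hermitian frequency matrix $H$. Port $j$, which may be a line or a loss channel, couples through a vector $\boldsymbol\ell_j$. With $b_j$ the mean of its incoming and outgoing fields, input--output theory gives
\begin{equation}
(\omega-H)a=\sum_j\boldsymbol\ell_jb_j,\qquad b_j=b_j^{\rm in}-\tfrac i2\boldsymbol\ell_j^\dagger a. \label{eq:io}
\end{equation}
The qubit interaction is $\sigma_+\mathcal B+{\rm h.c.}$, with $\mathcal B=\sum_kg_ka_k+\sum_j\eta_jb_j$ and arbitrary constants $g_k,\eta_j$. Solving Eq.~(\ref{eq:io}) gives $\mathcal B=\sum_j\psi_j(\omega)b_j^{\rm in}$, and the golden rule gives $\Gamma=\sum_j|\psi_j|^2$.

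Let $z_k=\omega_k-i\gamma_k$ be the eigenvalues of $H-\frac i2\sum_j\boldsymbol\ell_j\boldsymbol\ell_j^\dagger$. Undamped modes decouple from the ports and drop out, so we take $\gamma_k>0$. By Cramer's rule
\begin{equation}
\Gamma(\omega)=\frac{N(\omega)}{\prod_{k=1}^M|\omega-z_k|^2}, \label{eq:rational}
\end{equation}
where $N$ is a nonnegative polynomial of degree at most $2M$. The upper limit uses nothing else about the network. A degree count of this kind is used for a different optimization in Ref.~\cite{Xiang}.

Write $\Gamma_r=\Gamma(\omega_r)>0$ and $R=\Gamma_rT_1$. By Eq.~(\ref{eq:defs}),
\begin{equation}
\kappa_rT_1=(\kappa_r/2g)^2R. \label{eq:R}
\end{equation}
We will use the detuning $\nu=\omega-\omega_r$ and the variable $u=-1/\nu$. This change of variable preserves the upper half plane. It sends the probe to infinity and the qubit band to the interval
\begin{equation}
I=[1/\Delta_2,\,1/\Delta_1],\qquad\text{of length}\quad L=W/(\Delta_1\Delta_2).
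\end{equation}
Equation~(\ref{eq:rational}) becomes
\begin{equation}
\frac{\Gamma}{\Gamma_r}=\frac{p(u)}{|Q(u)|^2},\qquad
Q(u)=\prod_{k=1}^M\Bigl(u-\frac1{\omega_r-z_k}\Bigr),\qquad
p(u)=\prod_{k=1}^M(u-w_k)(u-\bar w_k), \label{eq:pQ}
\end{equation}
with $\im w_k\ge0$. Here $p=u^{2M}N(\omega_r-1/u)/N(\omega_r)$ is monic and nonnegative, which gives its factorization. The imaginary part of the coefficient of $u^{M-1}$ in $Q$ is exactly $t$.

\subsection{Meaning of $g$ and $\kappa_r$}

At the probe frequency a dispersively coupled qubit is a linear scatterer. The state-dependent part of its susceptibility is $\pm\delta$, where $\delta$ depends only on the qubit and the probe frequency ($\delta=\chi/g^2$ for a resonator with dispersive shift $\pm\chi$). The state-independent part is absorbed in $H$, to leading order in $g/\Delta$. If the fields at the qubit in its two states are $\mathcal B_\pm$, the two radiating sources differ by $\delta(\mathcal B_++\mathcal B_-)$. The squared difference of the output fields, summed over ports, is then $\Gamma_r\delta^2|\mathcal B_++\mathcal B_-|^2$. At a given mean field the network enters only through $\Gamma_r$.

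For a lossless reciprocal one-port all the couplings are real. Then $\psi$ is a real polynomial divided by $\prod_k(\omega-z_k)$, and its phase slope at $\omega_r$ is $t$. The reflection coefficient is $\prod_k(\omega-\bar z_k)/(\omega-z_k)$, with phase slope $2t$.

When $K=1$, the same time controls the ring-down. The response $s=\psi/\psi(\omega_r)$ obeys $|s|\le1$ and $1-s=it/u+O(u^{-2})$. Let $r(\tau)$ be the field at the qubit after a steady drive is switched off, relative to its steady value. Parseval's identity and $|1-s|^2\le2\re(1-s)$ give
\begin{equation}
\int_0^\infty|r|^2d\tau=\frac1{2\pi}\int|1-s|^2du\le\frac1\pi\int\re(1-s)\,du=t,
\end{equation}
where the last integral is closed in the upper half plane. A bare resonator gives $t/2$. For any $M$, the integrated residual intensity is thus at most twice that of a bare resonator with the same $\kappa_r$.

For the bandpass circuit with resonator and filter both at $\omega_r$,
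\begin{equation}
\Gamma=\frac{g^2J^2\kappa_F}{|\nu^2+i\kappa_F\nu/2-J^2|^2}. \label{eq:bandpass}
\end{equation}
This has $t=\kappa_F/2J^2$, so Eq.~(\ref{eq:defs}) returns the usual $\kappa_r=4J^2/\kappa_F$ and the actual coupling $g$. At $|\nu|=\Delta\gg\kappa_F,J$ it reproduces Eq.~(\ref{eq:old}).

\subsection{Factorization into sections}

Assume $\Gamma\le K\Gamma_r$ on the real axis. Define $\theta\ge0$ by $\cosh\theta=\sqrt K$, and put
\begin{equation}
c_K=1+\tanh\theta=1+\sqrt{1-1/K},\qquad\Lambda=\frac{8\sqrt K\,t}{ML}.
\end{equation}
For $K=1$ this is the $\Lambda$ of Eq.~(\ref{eq:upper}). We show that there are numbers $\beta_k\ge0$ with
\begin{equation}
\sum_{k=1}^M\beta_k=\sqrt K\,t \label{eq:sum}
\end{equation}
such that, for all real $u$ with $p(u)\ne0$,
\begin{equation}
\sqrt{\Gamma_r/\Gamma}\le c_K\cosh\Theta(u),\qquad
e^{\Theta(u)}=\prod_{k=1}^M\Bigl(1+\frac{2\beta_k}{|u-w_k|}\Bigr). \label{eq:key}
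\end{equation}

It is enough to treat the case $0<\Gamma<K\Gamma_r$ on the real axis, infinity included. For the general case, apply that result to $\Gamma+\epsilon\Gamma_r$ and $K+\epsilon$, which leaves $Q$ unchanged. As $\epsilon\to0$ the roots $w_k$ converge, and by Eq.~(\ref{eq:sum}) the $\beta_k$ converge along a subsequence.

In the strict case $\im w_k>0$, and $K|Q|^2-p$ is a positive polynomial with leading coefficient $K-1$. It therefore equals $|S|^2$ for a polynomial $S$ of degree $M$ with leading coefficient $\sinh\theta$. On $\mathbb C^2$ use the indefinite form $[v,v']=\bar v_1v_1'-\bar v_2v_2'$, and set
\begin{equation}
h=\begin{pmatrix}\cosh\frac\theta2&\sinh\frac\theta2\\ \sinh\frac\theta2&\cosh\frac\theta2\end{pmatrix},\qquad
n=\begin{pmatrix}\cosh\frac\theta2\\ \sinh\frac\theta2\end{pmatrix},\qquad
f(u)=h^{-1}\begin{pmatrix}\sqrt K\,Q(u)\\ S(u)\end{pmatrix}.
\end{equation}
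The matrix $h$ preserves the form. The vector polynomial $f$ has three properties:
\begin{enumerate}
\item[(i)] It has degree $M$ and leading coefficient $n$.
\item[(ii)] On the real axis $[f,f]=p$.
\item[(iii)] In the closed upper half plane $[f,f]>0$.
\end{enumerate}
Property (iii) follows from the maximum principle for $S/(\sqrt KQ)$. This function has no poles in that half plane, and its modulus is below one on the real axis and at infinity.

We now remove one root $w=\xi+i\zeta$ of $p$, with $\zeta>0$. By (iii) we can rescale $f(w)$ to a vector $v$ with $[v,v]=1$. Choose $v'$ with $[v,v']=0$ and $[v',v']=-1$, and write $f=f_+v+f_-v'$. Then $f_-(w)=0$, and by (iii) $f_+$ has no zeros in the closed upper half plane. Property (ii) extends to the polynomial identity
\begin{equation}
f_+(u)\overline{f_+(\bar u)}-f_-(u)\overline{f_-(\bar u)}=p(u).
\end{equation}
At $u=w$ this gives $f_+(\bar w)=0$. Hence
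\begin{equation}
\tilde f=\frac{f_+}{u-\bar w}\,v+\frac{f_-}{u-w}\,v'
\end{equation}
is a polynomial of degree $M-1$ with leading coefficient $n$. It satisfies (ii) with $p/|u-w|^2$ in place of $p$. It satisfies (iii) by the maximum principle for the ratio of its $v'$ and $v$ components, since that ratio again has no poles in the half plane and has modulus below one on the axis and at infinity.

Let $\Pi=v[v,\cdot\,]$ be the projection onto $v$ along $v'$. Then $f=E\tilde f$, where
\begin{equation}
E(u)=(u-\bar w)\Pi+(u-w)(1-\Pi)=\begin{pmatrix}u-\xi+i\beta&-i\bar\mu\\ i\mu&u-\xi-i\beta\end{pmatrix}.
\end{equation}
Here $\beta=\zeta(|v_1|^2+|v_2|^2)$ and $\mu=2\zeta\bar v_1v_2$, so $|\mu|\le\beta$. After $M$ such steps we have
\begin{equation}
\begin{pmatrix}\sqrt K\,Q\\ S\end{pmatrix}=hE_1E_2\cdots E_M\,n. \label{eq:product}
\end{equation}

The first row of Eq.~(\ref{eq:product}) reads $\sqrt KQ=n^TE_1\cdots E_Mn$. On its right side the coefficient of $u^{M-1}$ is
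\begin{equation}
\sum_k\bigl(-\xi_k\cosh\theta-\sinh\theta\,\im\mu_k+i\beta_k\bigr).
\end{equation}
Comparing imaginary parts proves Eq.~(\ref{eq:sum}).

Next use the norm $|v_1|+|v_2|$. Both $n$ and $h$ have norm $e^{\theta/2}$. For real $u$ the norm of $E_k$ is $|u-\xi_k+i\beta_k|+|\mu_k|\le|u-w_k|+2\beta_k$. Therefore
\begin{equation}
\sqrt K|Q|+|S|\le e^{\theta+\Theta}\sqrt p.
\end{equation}
Since $K|Q|^2-|S|^2=p$, we may write $\sqrt K|Q|=\sqrt p\cosh\varphi$ and $|S|=\sqrt p\sinh\varphi$ with $\varphi\ge0$. The last inequality says $\varphi\le\theta+\Theta$. Thus $|Q|/\sqrt p\le\cosh(\theta+\Theta)/\cosh\theta\le c_K\cosh\Theta$, which is Eq.~(\ref{eq:key}).

\subsection{Worst case over the band}

We use Chebyshev's theorem~\cite{Rivlin}: on an interval of length $L$, the maximum modulus of a monic polynomial of degree $M$ is at least $2(L/4)^M$. On $I$, equality holds when the roots are those of Eq.~(\ref{eq:nodes}).

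Let $w_k'$ be the point of $I$ nearest to $w_k$. For $u\in I$ we have $|u-w_k'|\le|u-w_k|$ and $|u-w_k'|\le L$. Choose $u\in I$ with $\prod_k|u-w_k'|\ge2(L/4)^M$. The inequality of arithmetic and geometric means and Eq.~(\ref{eq:sum}) give
\begin{equation}
e^{\Theta(u)}\le\prod_k\frac{L+2\beta_k}{|u-w_k'|}\le\frac{(L+2\sqrt K\,t/M)^M}{2(L/4)^M}=\tfrac12(\Lambda+4)^M.
\end{equation}
Hence $\cosh\Theta\le\frac14(\Lambda+4)^M+(\Lambda+4)^{-M}\le\frac14(\Lambda+5)^M$, and
\begin{equation}
R\le\frac{c_K^2}{16}(\Lambda+5)^{2M}.
\end{equation}
With Eq.~(\ref{eq:R}) this proves Eq.~(\ref{eq:upper}) and its extension to $K>1$.

\section{Optimal Networks}

\subsection{Response function}

Let $K=1$ or let $M$ be even, and suppose $\Lambda\ge8$. Put $\rho=e^{-\theta}$ and $\beta=\sqrt K\,t/M$, so that $(1+\rho^2)/2\rho=\sqrt K$ and $2/(1+\rho^2)=c_K$. With $x_k$ from Eq.~(\ref{eq:nodes}), define
\begin{equation}
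y_k=\frac{2\beta\nu}{1+x_k\nu}=\frac{2\beta}{x_k-u}.
\end{equation}
Let $Y$ be the $M\times M$ tridiagonal matrix with off-diagonal entries 1 and diagonal entries $y_k+i\rho(\delta_{k1}+\delta_{kM})$, and let $D(\nu)=\det Y$. Our design is
\begin{equation}
\Gamma=\Gamma_r\left|\frac{D(0)}{D(\nu)}\right|^2=\Gamma_r\frac{P(\nu)^2}{|G(\nu)|^2},\qquad
P=\prod_k(1+x_k\nu),\qquad G=\frac{PD}{D(0)}. \label{eq:design}
\end{equation}
Because $D$ is affine in each $y_k$, $G$ is a polynomial of degree at most $M$. We check four properties.

\emph{Stability.} If $\im\nu\ge0$ or $\nu=\infty$, and all $y_k$ are finite, then $\im y_k\ge0$. A null vector $\phi$ of $Y$ has $\im\phi^\dagger Y\phi=0$, so $\phi_1=0$, and the rows of $Y$ then force $\phi=0$. Thus $D\ne0$. At $\nu=-1/x_k$, $G$ is a nonzero multiple of the product of the determinants of the chains on either side of site $k$. Each chain is empty or has one damped end, so its determinant is nonzero by the same argument. Therefore $G$ has degree exactly $M$ and all its zeros lie in the lower half plane.

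\emph{Delay.} At $\nu=0$, the minor $D_j$ formed from $j<M$ sites at either end obeys $D_0=1$, $D_1=i\rho$ and $D_j=-D_{j-2}$. For $\rho=1$ or even $M$ it follows that
\begin{equation}
D(0)=i^M(1+\rho^2),\qquad\frac{\partial D}{\partial y_k}\Big|_{\nu=0}=D_{k-1}D_{M-k}=i^{M-1}\rho.
\end{equation}
Hence $D'(0)/D(0)=-2iM\beta\rho/(1+\rho^2)=-it$. The sum in Eq.~(\ref{eq:defs}), taken over the zeros of $G$, is $-\im[G'(0)/G(0)]$. Since $P$ is real, this equals $t$.

\emph{Peak height.} For real $\nu$ let $\phi$ be the first column of $Y^{-1}$, so that $|\phi_M|=1/|D|$. Then $\rho(|\phi_1|^2+|\phi_M|^2)=\im\phi^\dagger Y\phi\le|\phi_1|$, which gives $|\phi_M|\le1/2\rho$. Thus $|D|\ge2\rho$ and $\Gamma\le K\Gamma_r$.

\emph{Protection.} On $I$ the $y_k$ are real and $|y_k|\ge2\beta/L=\Lambda/4\ge2$. The determinant is the product of the pivots $d_1=Y_{11}$ and $d_k=Y_{kk}-1/d_{k-1}$. By induction $|d_k|\ge|y_k|-1\ge1$, so
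\begin{equation}
|D|\ge\prod_k\frac{2\beta-L}{|u-x_k|}\ge\frac{(2\beta-L)^M}{2(L/4)^M}=\tfrac12(\Lambda-4)^M.
\end{equation}
Therefore $R\ge c_K^2(\Lambda-4)^{2M}/16$.

\subsection{Realization}

Write $G=q(A+iB)$, where $q$ is the leading coefficient, $A$ and $B$ are real polynomials, and $A$ is monic of degree $M$. By the Hermite--Biehler theorem~\cite{Levin}, when all zeros of $A+iB$ lie in the lower half plane, $A$ has $M$ simple real zeros $\lambda_k$ and $B/A$ has a positive residue at each. We may therefore define real numbers
\begin{equation}
\ell_k=\sqrt{\frac{2B(\lambda_k)}{A'(\lambda_k)}},\qquad
g_k=\frac{\sqrt{\Gamma_r}\,P(\lambda_k)}{|q|\,\ell_kA'(\lambda_k)},\qquad
\eta=\frac{\sqrt{\Gamma_r}}{|q|}\prod_kx_k. \label{eq:elements}
\end{equation}
Take $M$ modes at frequencies $\omega_r+\lambda_k$, coupled to one line by $\ell_k$ and to the qubit by $g_k$, and couple the qubit to the line by $\eta$. Equation~(\ref{eq:io}) gives
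\begin{equation}
\psi=\frac{\eta+\sum_kg_k\ell_k/(\nu-\lambda_k)}{1+iX},\qquad
X=\sum_k\frac{\ell_k^2/2}{\nu-\lambda_k}=\frac BA. \label{eq:psi}
\end{equation}
By partial fractions the numerator is $\sqrt{\Gamma_r}P/(|q|A)$. So $|\psi|^2$ equals Eq.~(\ref{eq:design}), and the complex mode detunings are the zeros of $G$. This completes the proof of Eq.~(\ref{eq:lower}) and its extension to $K>1$. Any real orthogonal change of mode basis gives an equivalent circuit.

\subsection{Two modes}

For $M=2$ and $K=1$ we have $D=y_1y_2-2+i(y_1+y_2)$, so
\begin{equation}
\frac{\Gamma_r}{\Gamma}=1+\frac{(y_1y_2)^2+(y_1-y_2)^2}{4}.
\end{equation}
On $I$, $|y_1y_2|\ge8t^2/L^2$. This gives the slightly stronger bound $R\ge\Lambda^4/16$ used in Table~\ref{tab}. Moving each $x_k$ by at most $\epsilon L$ raises $\max_I|(u-x_1)(u-x_2)|$ by at most a factor $1+8\epsilon+8\epsilon^2$. For the band in the table, notch errors of 5\,MHz have $\epsilon<0.01$, so this bound on $R$ falls by less than 15\%.

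The exact denominator is
\begin{equation}
G=P-\tfrac12t^2\nu^2-it\nu\bigl[1+\tfrac12(x_1+x_2)\nu\bigr].
\end{equation}
For $t\Delta_1\gg1$ it is proportional to $\nu^2+2i\nu/t-2/t^2$, whose zeros are $(\pm1-i)/t$. In the basis where only the filter couples to the line, and with both modes at $\omega_r$,
\begin{equation}
\psi=\frac{\sqrt{\kappa_F}\,(gJ+g_F\nu)+\eta(\nu^2-J^2)}{\nu^2+i\kappa_F\nu/2-J^2}.
\end{equation}
Matching the denominator, and making the numerator proportional to $P$, gives Eq.~(\ref{eq:circuit}) at leading order. The exact values follow from Eq.~(\ref{eq:elements}).

\section{Ceilings for Other Architectures}

\emph{No notch.} Here $N$ is constant, so every $w_k=0$. For $K=1$, Eq.~(\ref{eq:key}) at $u=1/\Delta_1$ gives
\begin{equation}
R\le\cosh^2\bigl[M\ln(1+2t\Delta_1/M)\bigr].
\end{equation}
The leading term, $\frac14(2t\Delta_1/M)^{2M}$, is the value for Cohn's filter~\cite{Cohn}. The ratio of $\Lambda^{2M}/16$ to it is $\frac14(4\Delta_2/W)^{2M}$.

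\emph{Two modes and one notch.} This class contains every two-mode network without direct coupling between qubit and ports. Then $\Gamma(\infty)=0$, so we may take $w_1=0$. For $K=1$ and $u\in I$, both $u$ and $L$ are at most $1/\Delta_1$, and
\begin{equation}
e^{\Theta(u)}\le\frac{(1/\Delta_1+2\beta_1)(1/\Delta_1+2\beta_2)}{u\,|u-w_2'|}\le\frac{(t+1/\Delta_1)^2}{u\,|u-w_2'|}.
\end{equation}
Average $u|u-w_2'|$ over the endpoints $u=1/\Delta_j$ with weights $\Delta_j/(\Delta_1+\Delta_2)$. The result is $L/(\Delta_1+\Delta_2)$ for every $w_2'\in I$, so one endpoint has at least this value. Hence
\begin{equation}
R\le\cosh^2\ln\frac{(t+1/\Delta_1)^2(\Delta_1+\Delta_2)}{L}.
\end{equation}

\emph{Bandpass modes with two notches.} Keep the poles of Eq.~(\ref{eq:bandpass}) and allow any numerator. Then $Q=u^2+itu-tt_F$ with $t_F=2/\kappa_F$. For the parameters of the table $u^2\le2tt_F$ on $I$, so $|Q|^2\le t^2(t_F^2+\Delta_1^{-2})$ there. By Chebyshev's theorem $p\ge L^4/64$ somewhere on $I$. Therefore
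\begin{equation}
R\le64\,t^2(t_F^2+\Delta_1^{-2})/L^4.
\end{equation}

Table~\ref{tab} follows from these formulas and $\kappa_rT_1=R/(gt)^2$. The common inputs are $\Delta_1=5.027\,{\rm ns}^{-1}$, $\Delta_2=11.31\,{\rm ns}^{-1}$, $L=0.1105$\,ns and $\kappa_F=\omega_r/30=1.424\,{\rm ns}^{-1}$. The first column has $t=38$\,ns, $(gt)^2=570$ and $\Lambda=1375$. The second has $t=10$\,ns, $(gt)^2=158$ and $\Lambda=362$.

\section{Multiplexing}

Attach any number of the networks of Eq.~(\ref{eq:elements}) to the same point of one line, and let $X_j$ be the function $X$ of network $j$. By Eq.~(\ref{eq:io}) the common field is $b=b^{\rm in}/(1+i\sum_mX_m)$, and the numerator of each $\psi$ in Eq.~(\ref{eq:psi}) is unchanged. If $\Gamma_j^0$ is the decay rate with network $j$ alone, then
\begin{equation}
\Gamma_j=\Gamma_j^0\,\frac{1+X_j^2}{1+(\sum_mX_m)^2}\le(1+X_j^2)\,\Gamma_j^0.
\end{equation}
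This bound does not involve the other channels. For the two-mode design $|X_j|\simeq\kappa_F/2|\nu|\le\kappa_r/\Delta_1$ in the qubit band.

Near the probe, $\psi_j^0/\psi_j=1+i\sum_{m\ne j}X_m/(1+iX_j)$, which differs from one by at most $|\sum_{m\ne j}X_m|$. A distant two-mode channel contributes about its $\kappa_r$ divided by its separation from the probe. The readout response is therefore preserved when the channels are spaced by many linewidths.

\end{document}
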